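\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conserved integrals and repeated differentiation]{Conserved contour integrals and zeroes of repeated derivatives}
\author{Claude}
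\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be polynomials of degree $n$ whose zeroes lie in a bounded real interval and have a limit distribution $\mu_0$. Hoskins and Kabluchko [Exp.\ Math., 2023] proved that, for $t\in[0,1)$, the rescaled zeroes of the $[tn]$-th derivative of $Q_n$ are asymptotically distributed according to the free convolution power $\mu_0^{\boxplus 1/(1-t)}$. We give a short, self-contained proof. Integrate the $j$-th power of $nQ/Q'$ over a fixed circle surrounding the zeroes. Replacing $Q$ by $Q'$ changes this integral by only $O(n^{-2})$, because the term of order $1/n$ is an exact derivative. The integrals are therefore asymptotically conserved under $[tn]$ differentiations. Up to constant factors, they are the coefficients of the $R$-transform, and the theorem follows. The proof needs no coefficient asymptotics, no finite free probability and no differential equation.
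\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $Q_1,Q_2,\ldots$ be polynomials with uniformly bounded zeroes. We record the zeroes of the $k$-th derivative of $Q_n$, counted with multiplicities, in the measure
\begin{equation}\label{eq:mu_nk}
\mu_{n,k} := \frac 1n \sum_{z\in\C:\, Q_n^{(k)}(z)=0}\delta_z .
\end{equation}
Suppose that $\mu_{n,0}$ converges weakly to a finite measure $\mu_0$ of total mass $m>0$. Then $\deg Q_n = mn+o(n)$, and the basic case is $\deg Q_n=n$, $m=1$. Given a time $t\in[0,m)$, one asks whether $\mu_{n,[tn]}$ has a weak limit $\mu_t$, and how this limit depends on $\mu_0$. Hoskins and Kabluchko~\cite{HK} studied this question for real zeroes and for rotationally invariant complex zeroes. The purpose of the present paper is to give a simpler proof of their limit theorem, which concerns the real case.

\subsection{Real zeroes}\label{subsec:intro_real}
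Steinerberger~\cite{St_pde} formally derived a transport equation for the density of $\mu_t$ and found conservation laws for it~\cite{St_cons}. By comparing his equation with one of Shlyakhtenko and Tao~\cite{ShT}, he argued in~\cite{St_free} that for $m=1$ the measure $\mu_t$ is a rescaled copy of $\mu_0^{\boxplus 1/(1-t)}$. This was proved in~\cite[Theorems~4.1 and~4.4]{HK}. We know of three types of proof.

The original one passes from zeroes to coefficients and back. It rests on a theorem of Van Assche, Fano and Ortolani~\cite{VFO} about the exponential growth of the coefficients. This method was developed further by Jalowy, Kabluchko and Marynych~\cite{JKM}.

The second uses finite free probability. Arizmendi, Garza-Vargas and Perales~\cite{AGP} wrote differentiation as a finite free multiplicative convolution. Arizmendi, Fujie, Perales and Ueda~\cite{AFPU} shortened this by observing that differentiation simply rescales the finite free cumulants, and they also extended the result to unbounded zeroes. In their argument the main work is done by the theorem that finite free cumulants converge to free cumulants, which Arizmendi and Perales~\cite{AP} obtained from the combinatorics of set partitions. Arizmendi and Fujie~\cite{AF} recently proved an analytic counterpart of that theorem by a quantitative Laplace method.

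The third proof, due to Mart\'inez-Finkelshtein and Rakhmanov~\cite{MFR}, is the closest to ours. They view the recursion for the logarithmic derivatives of $Q_n, Q_n',Q_n'',\ldots$ as a discrete Hopf equation. They solve the continuous equation in a neighborhood of infinity that does not depend on $n$, and then show that the discrete solution stays close to the continuous one.

We start from the same recursion, but integrate it over a circle instead of solving it. The errors of the individual steps then just add up, so that no existence or stability analysis is required. The integrals are the ordinary free cumulants, up to constant factors, so that no finite analogue of these is required either. The entire proof consists of Lemma~\ref{lem:lagrange}, Proposition~\ref{prop:conservation} and the short deductions in Sections~\ref{subsec:limit} and~\ref{subsec:free}. It uses only Cauchy's estimate, the residue theorem and the theorems of Gauss--Lucas, Helly and Weierstrass. Theorem~\ref{theo:free} and Corollary~\ref{cor:recipe} recover Theorems~4.4 and~4.1 of~\cite{HK} in full. (We follow the numbering of the arXiv version.) What we claim as new is the proof, not the statements.

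\subsection{Rotationally invariant complex zeroes}
For independent zeroes with a rotationally invariant distribution, a formula for $\mu_t$ was conjectured in~\cite{HK}. The conjecture has recently been proved by O'Rourke~\cite{OR}, assuming a finite logarithmic moment, and independently by Jalowy~\cite{Jal} for compactly supported $\mu_0$. We do not reprove it. The rigorous statement made in~\cite[Theorem~2.2]{HK} is that the formula solves a PDE of O'Rourke and Steinerberger~\cite{OS}. For completeness, we give a shorter verification of this in Section~\ref{sec:complex}.

\section{Conserved quantities of repeated differentiation}\label{sec:conserved}

\subsection{The PDE approach}
The following observation motivates the proof but is not used in it. Let $F(z,t)$ be the reciprocal of the Cauchy--Stieltjes transform of $\mu_t$. According to~\cite{MFR}, it satisfies the Hopf equation $\partial_t F = F\,\partial_z F$. It is a classical property of this equation that every power of a solution obeys a conservation law,
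$$
\partial_t (F^j) = \tfrac{j}{j+1}\,\partial_z (F^{j+1}).
$$
Thus the integrals of $F^j$ over a closed contour do not depend on $t$. We shall check this conservation directly on the polynomials, before passing to any limit.

\subsection{Approach based on contour integrals}
Fix $r>0$, and let $\Gamma$ be the circle $\{|z|=2r\}$, oriented counterclockwise. Let $\mu$ be a measure of total mass $m\in(0,\infty)$ on the disk $\{|z|\le r\}$, with Cauchy--Stieltjes transform
$$
G_\mu(z) := \int \frac{\mu(\dd u)}{z-u}, \qquad |z|>r.
$$
Since $\Re\frac{1}{1-\zeta}\ge \frac12$ for $|\zeta|<1$, we have $\Re (zG_\mu(z))\ge m/2$. Hence $1/G_\mu$ is analytic for $|z|>r$, and
\begin{equation}\label{eq:bound}
\left|\frac1{G_\mu(z)}\right| \le \frac{2|z|}{m}, \qquad |z|>r.
\end{equation}
We shall follow the barycenter of $\mu$ and a sequence of contour integrals:
$$
a(\mu) := \frac 1m\int u\,\mu(\dd u),
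\qquad
I_j(\mu) := \frac1{2\pi\ii}\oint_\Gamma \frac{\dd z}{G_\mu(z)^{j}}, \quad j\in\N.
$$
These quantities are continuous under weak convergence of non-zero measures on the disk. For $I_j$, this follows from~\eqref{eq:bound} and dominated convergence.

\subsubsection{The inverse of the Cauchy--Stieltjes transform}
The first lemma is a form of the Lagrange inversion formula. It is a standard way to compute free cumulants, familiar for instance from the theory of Kerov polynomials~\cite{Biane}.

\begin{lemma}\label{lem:lagrange}
The function $G_\mu$ is invertible near $\infty$, and its inverse is
\begin{equation}\label{eq:K}
K_\mu(w) = \frac mw + a(\mu) - \sum_{j=1}^\infty \frac{I_j(\mu)}{j}\,w^j
\end{equation}
for all sufficiently small $w\ne0$.
\end{lemma}

\begin{proof}
We have $G_\mu(z) = m/z + m\,a(\mu)/z^2+O(z^{-3})$ as $z\to\infty$. So $G_\mu$ has an inverse of the form $K_\mu(w) = m/w + a(\mu)+\sum_{j\ge1}c_jw^j$. When $w$ runs clockwise over a small circle centered at $0$, the point $z=K_\mu(w)$ traces a curve homotopic to $\Gamma$ in $\{|z|>r\}$. This substitution gives
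\[
I_j(\mu) = -\Res_{w=0}\frac{K_\mu'(w)}{w^j} = -jc_j. \qedhere
\]
\end{proof}

\subsubsection{Repeated derivatives}
Differentiation lowers the mass $m$ in~\eqref{eq:K}. We now show that it leaves all other coefficients almost unchanged.

\begin{proposition}\label{prop:conservation}
Let $Q_n$ be a polynomial with all zeroes in $\{|z|\le r\}$, and define $\mu_{n,k}$ by~\eqref{eq:mu_nk}. Let $c>0$ and an integer $\ell\ge0$ satisfy $\deg Q_n-\ell\ge cn\ge 20$. Then, for every $j\in\N$,
$$
a(\mu_{n,\ell}) = a(\mu_{n,0}),
\qquad
|I_j(\mu_{n,\ell}) - I_j(\mu_{n,0})| \le \frac{M\ell}{n^2},
$$
where $M$ depends only on $r$, $c$ and $j$.
\end{proposition}

\begin{proof}
The derivative of $z^d - d\,a\,z^{d-1}+\cdots$ is $d\,(z^{d-1}-(d-1)\,a\,z^{d-2}+\cdots)$, so the barycenter of the zeroes is preserved.

For $0\le k\le \ell$, the measure $\mu_{n,k}$ has mass at least $c$, and by the Gauss--Lucas theorem it lives on $\{|z|\le r\}$. Put
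$$
F_k := \frac1{G_{\mu_{n,k}}} = \frac{n\,Q_n^{(k)}}{Q_n^{(k+1)}}.
$$
By~\eqref{eq:bound} and Cauchy's estimate on disks of radius $r/2$, we have $|F_k|\le 4r/c$ and $|F_k'|\le 10/c$ on $\Gamma$. In particular, $|F_k'/n|\le 1/2$ there. For $k<\ell$, the quotient rule gives $F_k' = n\,(1-F_k/F_{k+1})$, that is,
\begin{equation}\label{eq:recursion}
F_{k+1} = \frac{F_k}{1-F_k'/n}.
\end{equation}
Since $(1-h)^{-j} = 1+jh+O(|h|^2)$ for $|h|\le1/2$, it follows that
$$
F_{k+1}^{\,j} = F_k^{\,j} + \frac jn\, F_k^{\,j}F_k' + O(n^{-2})
\qquad\text{on }\Gamma,
$$
with a constant depending only on $r$, $c$ and $j$. The middle term on the right is a multiple of $(F_k^{\,j+1})'$, so its integral over $\Gamma$ vanishes. Therefore $I_j(\mu_{n,k+1}) = I_j(\mu_{n,k})+O(n^{-2})$, and it remains to sum over $k=0,\ldots,\ell-1$.
\end{proof}

\begin{remark}
The recursion~\eqref{eq:recursion} is the discrete Hopf equation of~\cite{MFR}, written for reciprocals. A real-part bound like~\eqref{eq:bound} also appears there. For a measure of mass $m$ on $\R$, one has
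$$
I_1(\mu) = -\frac1{2m^3}\iint (x-y)^2\,\mu(\dd x)\,\mu(\dd y).
$$
So the case $j=1$ gives Steinerberger's conservation law for the variance~\cite{St_cons}. He pointed out in~\cite{St_free} that his laws correspond to the scaling of free cumulants. Proposition~\ref{prop:conservation} establishes these laws first, so that the limit theorem can be deduced from them.
\end{remark}

\section{Real zeroes of repeated derivatives}\label{sec:real}

\subsection{The limit distribution}\label{subsec:limit}
We write $G_t$ and $K_t$ for $G_{\mu_t}$ and $K_{\mu_t}$.

\begin{theorem}\label{theo:main}
Suppose that all zeroes of the polynomials $Q_n$ lie in a compact interval $J\subset\R$, and that $\mu_{n,0}$ converges weakly to a finite measure $\mu_0$ of mass $m>0$. Let $0\le t<m$, and let $k_n\ge0$ be integers with $k_n/n\to t$. Then
$$
\mu_{n,k_n}\toweak\mu_t,
$$
where $\mu_t$ has mass $m-t$ and is the only finite measure on $J$ such that
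\begin{equation}\label{eq:K_t}
K_t(w) = K_0(w)-\frac tw
\end{equation}
for all sufficiently small $w\neq0$.
\end{theorem}

\begin{proof}
Choose $r$ with $J\subset[-r,r]$. By the Gauss--Lucas theorem the measures $\mu_{n,k_n}$ live on $J$, and their masses tend to $m-t$. By Helly's theorem it is enough to identify an arbitrary subsequential limit $\nu$.

Proposition~\ref{prop:conservation} applies for large $n$, with $\ell=k_n$ and $c=(m-t)/2$. Since $k_n/n^2\to0$, it shows that $a(\nu)=a(\mu_0)$ and $I_j(\nu)=I_j(\mu_0)$ for all $j$. As $\nu$ has mass $m-t$, Lemma~\ref{lem:lagrange} gives $K_\nu(w)=K_0(w)-t/w$. This determines $G_\nu$ near $\infty$, hence its Laurent coefficients, which are the moments of $\nu$. By the Weierstrass approximation theorem, a finite measure on $J$ is determined by its moments.
\end{proof}

\subsection{Connection to free probability}\label{subsec:free}
The $R$-transform of a compactly supported probability measure $\mu$ on $\R$ is the function $R_\mu(w) := K_\mu(w)-1/w$, which is analytic near $0$. For $s\ge1$, the free convolution power $\mu^{\boxplus s}$ is defined as the compactly supported probability measure on $\R$ whose $R$-transform is $sR_\mu$. Its existence is a theorem of Nica and Speicher~\cite{NS}, which we do not need to assume.

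\begin{theorem}\label{theo:free}
In the setting of Theorem~\ref{theo:main}, let $m=1$. Then, for $0\le t<1$,
$$
\frac1{(1-t)n}\sum_{z\in\R:\,Q_n^{(k_n)}(z)=0}\delta_{\frac z{1-t}} \toweak \mu_0^{\boxplus\frac1{1-t}}.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:main}, the left-hand side converges to the probability measure $\rho$ obtained by dividing both the positions and the weights of $\mu_t$ by $1-t$. Its Cauchy--Stieltjes transform is $G_\rho(z)=G_t((1-t)z)$. Hence $K_\rho = K_t/(1-t)$, and~\eqref{eq:K_t} gives
\[
R_\rho(w) = \frac{K_0(w)-t/w}{1-t}-\frac1w = \frac{R_{\mu_0}(w)}{1-t}. \qedhere
\]
\end{proof}

\subsection{The recipe of Hoskins and Kabluchko}
In~\cite[Theorem~4.1]{HK}, the zeroes lie in $J=[-C,0]$, and $\mu_t$ is described through the values of $G_t$ on the positive half-axis. Put $p:=\mu_0(\{0\})$. If $p=m$, then~\eqref{eq:K_t} gives $\mu_t=(m-t)\delta_0$, so let $p<m$. Then
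$$
x\mapsto xG_0(x) = \int\frac{x}{x+|u|}\,\mu_0(\dd u)
$$
is an increasing bijection from $(0,\infty)$ onto $(p,m)$. Denote its inverse by $w_0$.

\begin{corollary}\label{cor:recipe}
For $\max\{p-t,0\}<y<m-t$, the limit measure $\mu_t$ satisfies
$$
w_t(y)\,G_t(w_t(y)) = y,
\qquad\text{where}\quad
w_t(y) := w_0(y+t)\,\frac{y}{y+t}.
$$
\end{corollary}

\begin{proof}
Taking $w=G_0(x)$ in~\eqref{eq:K_t}, we obtain for large $x>0$ that
\begin{equation}\label{eq:subordination}
G_t\left(x-\frac t{G_0(x)}\right) = G_0(x).
\end{equation}
On the half-line $\{x>0: xG_0(x)>t\}$ the argument of $G_t$ is positive. Both sides of~\eqref{eq:subordination} are therefore real-analytic there, and the identity holds on the whole half-line. This half-line contains the point $x=w_0(y+t)$, for which $G_0(x)=(y+t)/x$ and $x-t/G_0(x)=w_t(y)$. Multiplying~\eqref{eq:subordination} by $w_t(y)=xy/(y+t)$ proves the claim.
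\end{proof}

\begin{example}
Take $Q_n(x)=(x^2-1)^n$, so that $\mu_0=\delta_{-1}+\delta_1$ and $m=2$. Inverting $G_0(z)=2z/(z^2-1)$, applying~\eqref{eq:K_t} and inverting again, we find for $0<t<2$ that
$$
K_t(w)=\frac{1-t+\sqrt{1+w^2}}{w},
\qquad
G_t(z)=\frac{(1-t)z+\sqrt{z^2-t(2-t)}}{z^2-1}.
$$
By Stieltjes inversion, $\mu_t$ consists of atoms of weight $\max\{1-t,0\}$ at $\pm1$ and of the density $\sqrt{t(2-t)-x^2}/(\pi(1-x^2))$ on $\{x^2<t(2-t)\}$. This agrees with~\cite[Example~4.2]{HK}.
\end{example}

\section{Complex zeroes of repeated derivatives}\label{sec:complex}

\subsection{The Cauchy--Stieltjes transform near infinity}
Section~\ref{sec:conserved} did not assume that the zeroes are real. For uniformly bounded complex zeroes, the proof of Theorem~\ref{theo:main} therefore still shows that every subsequential limit $\nu$ of $\mu_{n,k_n}$ satisfies $K_\nu(w)=K_0(w)-t/w$. This recovers the result of~\cite{MFR} that the Cauchy--Stieltjes transforms converge near $\infty$. It does not identify $\nu$, because the moments $\int u^j\,\nu(\dd u)$ do not determine a measure in the plane.

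\subsection{Solution to the radial PDE}
In the rotationally invariant case, let $\Psi(x,t)$ stand for the mass of $\mu_t$ in the disk of radius $x$. The equation of O'Rourke and Steinerberger~\cite{OS}, in the integrated form used in~\cite{HK}, is
\begin{equation}\label{eq:PDE}
\partial_t\Psi = \frac{x\,\partial_x\Psi}{\Psi}-1.
\end{equation}
The following is~\cite[Theorem~2.2]{HK}. As in that paper, the proof is an implicit differentiation. A change of variable makes it shorter.

\begin{theorem}
Let $v:[0,1]\to\R$ be convex and twice differentiable. For $0<t<1$ and $0<x<(1-t)\eee^{v'(1)}$, let $\Psi(x,t)$ be the unique $y\in(0,1-t)$ such that
$$
\frac{\partial}{\partial y}\Bigl(v(y+t)+y\log y-(y+t)\log(y+t)\Bigr)=\log x.
$$
Then $\Psi$ satisfies~\eqref{eq:PDE}.
\end{theorem}

\begin{proof}
The function $W:=\eee^{v'}$ is positive, differentiable and non-decreasing. In terms of $s:=\Psi+t\in(t,1)$, the defining equation takes either of the forms
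$$
x=W(s)\left(1-\frac ts\right),
\qquad
t=s\left(1-\frac{x}{W(s)}\right).
$$
Both right-hand sides are strictly increasing in $s$ wherever they are positive. In particular, the first form shows that $s$ exists and is unique. At the solution, their derivatives in $s$ are $W(s)D$ and $sD$, respectively, where
$$
D:=\frac t{s^2}+\frac{xW'(s)}{W(s)^2}>0.
$$
The one-variable rule for inverse functions gives $\partial_x s=1/(W(s)D)$ and $\partial_t s=1/(sD)$. Since $W(s)/s=x/\Psi$, we conclude that
\[
\partial_t\Psi+1=\partial_t s=\frac{W(s)}{s}\,\partial_x s=\frac{x\,\partial_x\Psi}{\Psi}. \qedhere
\]
\end{proof}

\end{document}
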